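\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\dc}{disjointness-compliable}
\newcommand{\al}{\alpha}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sfec}{\textnormal{\textsc{Set-Family Edge-Cover}}}

\title{A ball-packing proof of the transfer theorem\\
for disjointness-compliable set families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nutov and Vaknin proved that an $\al$-approximation for a one-terminal
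problem yields ratio $\max\{2,\al\}H_\tau$ for covering a {\dc} set family
with $\tau$ terminals. We give a simpler proof. Place disjoint balls around
the terminals. In each ball, the optimum either travels from the center to
the boundary or contains a solution of the one-terminal problem. This
observation replaces the tree-by-tree analysis with doubled tours. For node
costs, the same observation replaces the Klein--Ravi spider decomposition,
and we extend the bound from deterministic to randomized oracles.
\end{abstract}

\section{Introduction} \label{s:intro}

Give the nodes of a graph integer charges, and ask for a cheapest forest in
which no component has a negative total. This is Generalized Point-to-Point
Connection. Or fix several roots, and ask that the component of each root
collect a prescribed profit. This is Multiroot Quota Tree. Both problems
specify node sets that some edge of the solution must leave, and splitting
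such a set always produces another one.

Say that an edge set {\bf covers} a node set $A$ if one of its edges joins
$A$ to the complement of $A$. It covers a family if it covers each member.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc Set-Family Edge-Cover} \\
{\em Input:} A family $\FF$ of nonempty node sets in an undirected graph
$G=(V,E)$, and a cost $c_e\ge0$ for each edge. \\
{\em Output:} A cheapest forest of $G$ among those covering $\FF$.
\end{minipage}} \end{center}

Throughout, $E$ is assumed to cover $\FF$.

\begin{definition}[Goemans \& Williamson \cite{GW}] \label{d:dc}
We call $\FF$ {\bf \dc} if, whenever a member of $\FF$ is split into two
disjoint parts, at least one part is again a member.
\end{definition}

When $\FF$ is also closed under complements, the primal-dual algorithm of
\cite{GW} has ratio $2$. Without that symmetry the problem includes Group
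Steiner. Nutov and Vaknin \cite{NV} reduced the general case to a problem
with a single terminal.

\medskip\noindent
{\bf The transfer theorem.}
A node $t$ with $\{t\}\in\FF$ is a {\bf terminal}. Let $T$ be the set of
terminals and let $\tau=|T|$. The {\bf halo family} of a terminal $t$ is
$\FF(t)=\{A\in\FF:A\cap T=\{t\}\}$. A {\bf restricted cover} for $t$ is an
edge set that covers $\FF(t)$ and touches no node of $T\sem\{t\}$. The
{\bf residual instance} of $J\subs E$ has one node for each component of
$(V,J)$ and keeps the edges between different components. Its family consists
of the sets of components whose union is in $\FF$. The hypotheses of
\cite{NV} are as follows.

\smallskip\noindent
{\bf Assumption 1.} One can decide in polynomial time whether a given set is
in $\FF$.\\
{\bf Assumption 2.} Given a residual instance (possibly with $J=\empt$) and
one of its terminals, a polynomial-time oracle returns a restricted cover of
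cost at most $\al$ times the minimum, or reports correctly that there is none.

\smallskip\noindent
We also allow a {\bf randomized oracle}. It must return a restricted cover
whenever there is one, but only its expected cost is bounded. Put
$H_\tau=1+1/2+\cdots+1/\tau$ and $H_0=0$.

\begin{theorem}[{Nutov \& Vaknin \cite[Theorem~2]{NV}}] \label{t:main}
Let $\FF$ be {\dc} with $\tau\ge1$ terminals, and let Assumptions 1 and 2
hold. Then {\sfec} has a polynomial-time
$\max\{2,\al\}H_\tau$-approximation algorithm. For a randomized oracle,
this is the expected ratio.
\end{theorem}

We keep the greedy algorithm of \cite{NV} and change the analysis. The
original proof, which is already short, first characterizes covers by their
components and shows separately that paths and restricted covers make
progress. It then sorts the trees of an optimum by their number of terminals.
In each tree with several terminals it takes a doubled tour and averages over
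the segments, and finally it sums over the trees.

Our proof needs neither the characterization nor the tours, and it never
counts the terminals of a tree. The whole cost estimate is one packing
inequality (Lemma~\ref{l:pack}). Progress is proved once, because a path to
another terminal is itself a cover of the halo family. The saving is larger
for node costs, where \cite[Theorem~9]{NV} invokes the spider decomposition
theorem of Klein and Ravi \cite{KR} and assumes a deterministic oracle.
Theorem~\ref{t:node} below needs neither.

\medskip\noindent
{\bf Related work.}
Disjoint balls are a classical lower bound in network design; see J\"unger
and Pulleyblank \cite{JP}. The closest argument to ours is that of Bateni,
Hajiaghayi, and Liaghat \cite{BHL} for node-weighted prize-collecting Steiner
forest, which follows the LP analysis of spiders by Guha, Moss, Naor, and
Schieber \cite{GMNS}. Their disks grow until several collide or one exhausts
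its penalty. Here the cost of a cheapest restricted cover plays the part of
the penalty. Eliminating a minimal set by covering its halo family is familiar
from connectivity augmentation, for example from \cite{FL}.

Zhao and Xiao \cite{ZX} obtain ratio $(1+\epsilon)(\sqrt2+\sqrt\al)^2$ for
edge costs from an oracle for a different local problem. This is better for
large $\tau$, but the proof uses the Steiner forest relaxation, Gomory--Hu
trees, and the ellipsoid method. The proofs below use no result from any of
the cited papers.

\section{Properties of disjointness-compliable families} \label{s:properties}

Let $\opt$ be the optimum cost, and put $\rho=\max\{2,\al\}$. An edge set $J$
misses a node set exactly when that set is a union of components of $(V,J)$.
So deleting edges from cycles does no harm, and the residual family of $J$
represents precisely the members of $\FF$ that $J$ misses. Hence $J$ together
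with any residual cover is a cover of $\FF$, and the residual optimum is at
most $\opt$. Splitting a set of components splits its union, so the residual
family is {\dc}. It also inherits Assumptions 1 and~2.

We use Definition~\ref{d:dc} only to remove one node at a time.

\begin{lemma}[{cf.\ \cite[Lemma~8]{NV}}] \label{l:delete}
Deleting nonterminals from a member of $\FF$ leaves a member of $\FF$.
In particular, no member avoids $T$.
\end{lemma}
\begin{proof}
If $A\in\FF$ and $v\in A\sem T$, then $\{v\}\notin\FF$, so
$A\sem\{v\}\in\FF$. Repeat. The second claim follows as $\empt\notin\FF$.
\end{proof}

\section{The transfer theorem} \label{s:main}

For $t\in T$, let $d_t$ be the distance in $G$ from $t$ to the nearest other
terminal, and let $h_t$ be the least cost of a restricted cover for $t$.
Either may be infinite.

\begin{lemma} \label{l:pack}
$\displaystyle\sum_{t\in T}\min\{d_t/2,\,h_t\}\le\opt$.
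\end{lemma}
\begin{proof}
View each edge $e$ as a segment of length $c_e$, and let $B_t$ be the open
ball of radius $d_t/2$ around $t$. These balls are disjoint by the triangle
inequality. It therefore suffices to show that an optimum $J^*$ has length at
least $\min\{d_t/2,h_t\}$ inside $B_t$.

Let $K$ be the component of $t$ in $(V,J^*)$. If $K$ leaves $B_t$, it has
length at least $d_t/2$ inside. Otherwise $K$ lies in $B_t$ and has no other
terminal. Then $K$ is a restricted cover, so its length is at least $h_t$.
Indeed, a set of $\FF(t)$ missed by $K$ would contain $V(K)$, and
Lemma~\ref{l:delete} would give $V(K)\in\FF$, although $J^*$ misses $V(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use induction on $\tau$. If $\tau=0$, then $\FF$ is empty by
Lemma~\ref{l:delete}. Otherwise, for each terminal $t$, let $J_t$ be the
cheaper of the oracle's answer and a shortest path from $t$ to another
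terminal. Either of them covers $\FF(t)$, and
\[
 \EE\,c(J_t)\le\min\{d_t,\,\al h_t\}\le\rho\min\{d_t/2,\,h_t\}.
\]
By Lemma~\ref{l:pack}, every $J_t$ exists and the cheapest one has expected
cost at most $\rho\,\opt/\tau$. Buy this $J_t$ and recurse on its residual
instance.

The residual terminals are disjoint members of $\FF$ missed by $J_t$. None is
in $\FF(t)$, so by Lemma~\ref{l:delete} each contains a node of $T\sem\{t\}$.
Thus there are at most $\tau-1$ of them, and the total expected cost is at
most $\rho\,\opt/\tau+\rho H_{\tau-1}\opt=\rho H_\tau\opt$.
\end{proof}

With a deterministic oracle nothing is random, and the expectations can be
dropped. For $\tau=1$ we have $d_t=\infty$, so the step costs at most
$\al\,\opt$. This recovers the refinement $\al+\rho(H_\tau-1)$ noted in
\cite{NV}.

\medskip\noindent
{\bf Node costs.}
Now let each node have a weight $w(v)\ge0$, and let the cost of an edge set be
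the total weight of the nodes it touches. In a residual instance, a node formed
from a component with at least one edge has weight zero. Costs then add along
the recursion, and the residual optimum is still at most $\opt$. Both $h_t$ and
the oracle now refer to node costs.

\begin{theorem} \label{t:node}
Theorem~\ref{t:main} holds for node costs, with a deterministic or a
randomized oracle.
\end{theorem}

Many balls can meet at one node, so we choose their radius differently. Let
$d(t,v)$ be the least weight of a path from $t$ to $v$, not counting $v$
itself. Define
\[
 R=\min\bigg\{\frac1{|S|}\Big(w(v)+\sum_{t\in S}d(t,v)\Big):
 v\in V,\ S\subs T,\ |S|\ge2\bigg\},
\]
with $R=\infty$ if no two terminals are connected in $G$. To compute $R$, sort
the terminals by $d(t,v)$ for each $v$. If $R$ is finite and attained by $v$
and $S$, the shortest paths from $S$ to $v$ connect $k=|S|$ terminals at cost
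at most $kR$. Following \cite{KR}, we call their union the {\bf spider}.

\begin{lemma} \label{l:node}
If $R>\opt/\tau$, then $h_t\le\opt/\tau$ for some terminal $t$.
\end{lemma}
\begin{proof}
Fix a finite $r$ with $\opt/\tau<r\le R$. The part of a node $v$ that lies in
the ball of radius $r$ around $t$ is
\[
 y_t(v)=\min\big\{w(v),\ \max\{0,\,r-d(t,v)\}\big\}.
\]
The balls are disjoint in the sense that $\sum_{t\in T}y_t(v)\le w(v)$. This is
clear if $S=\{t\in T:d(t,v)<r\}$ has at most one element. Otherwise the sum is
at most $|S|R-\sum_{t\in S}d(t,v)\le w(v)$, by the definition of $R$.

An optimum touches every terminal, so it pays for all nodes in the component
of each terminal. Hence some terminal $t$, with component $K$, has
$\sum_{v\in V(K)}y_t(v)\le\opt/\tau<r$. This $K$ cannot leave the ball. For
suppose that $v$ is the first node with $y_t(v)<w(v)$ on a path in $K$ from
$t$. The earlier nodes contribute at least $d(t,v)$ to the sum and $v$
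contributes at least $r-d(t,v)$, a contradiction. So $K$ costs at most
$\opt/\tau$. A second terminal $u$ in $K$ would give
$2R\le w(u)+d(t,u)\le\opt/\tau$. Thus $t$ is the only terminal of $K$, and $K$
is a restricted cover as in Lemma~\ref{l:pack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:node}]
A {\bf round} calls the oracle afresh at every terminal. Let $X_i$ be the cost
of the cheapest answer in round $i$, or $\infty$ if there is no answer. Run up
to $k-1$ rounds. As soon as $X_i\le2R$, stop, buy that answer, and put $q=1$.
If all the rounds fail, buy the spider and put $q=k-1$. For $R=\infty$, run one
round and buy its cheapest answer, which exists by Lemma~\ref{l:node}.

The cost $Z$ of the purchase is at most $2Rq$, since $k\le2(k-1)$. At most
$\tau-q$ terminals remain. For a restricted cover we showed this above. For the
spider, each residual terminal contains a terminal, and $k$ terminals now share
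a component.

Put $\mu=\rho\,\opt/\tau$. We claim that $\EE Z\le\mu\,\EE q$. This is
immediate if $2R\le\mu$. Otherwise $R>\opt/\tau$, and Lemma~\ref{l:node} gives
$\EE X_i\le\mu$. With a deterministic oracle the first round then succeeds and
we are done. In general, if $N$ rounds are run, then
\[
 Z-\mu q\le\sum_{i=1}^N(X_i-\mu).
\]
Indeed, each failed round has $X_i>2R>\mu$. If an answer is bought, the last
term equals the left side and the other terms are positive. If the spider is
bought, then $N=q$ and $Z\le2Rq\le\sum_iX_i$. Whether round $i$ is run depends
only on earlier rounds. So, as in Wald's identity, the right side has
expectation $\sum_i\Pr[N\ge i]\,(\EE X_i-\mu)\le0$, which proves the claim.

Recurse on the residual instance. By induction the total expected cost is at
most $\rho\,\opt\cdot\EE[\,q/\tau+H_{\tau-q}\,]\le\rho H_\tau\opt$.
\end{proof}

\section{Concluding remarks} \label{s:cr}

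Lemma~\ref{l:pack} bounds the average of the expected costs of the sets $J_t$,
and not only their minimum. For edge costs one may therefore pick $t$ uniformly
at random and compute only $J_t$. The expected ratio is unchanged, and the
number of oracle calls drops from at most $\tau(\tau+1)/2$ to at most $\tau$.

A better analysis of this greedy algorithm cannot remove the logarithm, by the
tight example in \cite{NV}. The constant multiplier of \cite{ZX} uses an oracle
that can be confined to a prescribed region. We do not know whether ratio
$O(\al)$ for edge costs follows from Assumptions 1 and~2 alone.

\end{document}
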